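\documentclass[slac]{revtex4}
\usepackage{amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newcommand{\mm}{\mathsf{m}^2}

\begin{document}

\title{UNIVERSALITY OF THE SOFT GLUON OPERATOR TO ALL ORDERS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Weinberg theorem for gluons is known to be universal at leading and next-to-leading order. At higher orders only a part of the amplitude has been expressed through the lower point amplitude. We construct a linear operator that turns the colour-ordered $n$-point tree amplitude, regarded as a function of Lorentz invariants in general dimension, into the $(n+1)$-point amplitude with no remainder. The same operator serves for all helicities, and for Yang--Mills theory coupled to adjoint scalars with any masses and any single-trace potential. Its expansion gives a complete soft theorem at every order. We also prove that an operator acting only on the two adjacent particles cannot go beyond next-to-leading order.
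\end{abstract}

\maketitle

\section{Introduction}

A scattering amplitude simplifies when one of its gluons carries little energy. Let the gluon $s$, with momentum $k$ and polarisation $e$, stand between the legs $n$ and $1$ of a colour-ordered tree amplitude. The Weinberg theorem and its first correction \cite{Low,Weinberg,BK,Casali} state that under $k\to\tau k$
\begin{equation}
A_{n+1}(s,1,\dots,n)=\Big(\frac1\tau S^{(0)}+S^{(1)}\Big)A_n(1,\dots,n)+O(\tau).
\end{equation}
Both operators are universal, in that they can be written without knowing $A_n$. Rabearinoro, Rasoanaivo and Raboanary \cite{RRR} approached this property through the helicity constraints of \cite{Rasoanaivo}. They wrote the soft operator as the Weinberg factor times a shift of the two adjacent momenta, and expanded it to next-to-leading order. The same two orders also follow from symmetry arguments \cite{Larkoski,Broedel,Bern}. The question considered here is whether the series
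\begin{equation}
\hat S=S^{(0)}+S^{(1)}+S^{(2)}+\cdots,\qquad S^{(r)}\propto\tau^{r-1},
\label{expansion}
\end{equation}
can be continued.

It can be continued within the MHV sector \cite{HHW}. For general amplitudes, gauge invariance fixes one part of each higher term and leaves a remainder \cite{HS,LLZ}. In recent effective theory treatments this remainder is an independent matching coefficient \cite{CHH,BSS}. For Yang--Mills theory itself, Wei and Zhou \cite{WZ} found no higher factor within an ansatz constrained by Ward-identity and transmutation operators, and none was found in scaffolding variables either \cite{BF}. Inverse soft constructions \cite{BL,NW} reach all helicities, but they treat each BCFW term separately.

We show that the series continues to all orders and has the closed form
\begin{equation}
A_{n+1}=\hat S A_n,\qquad \hat S=\sum_{a=0}^{N}U_a\,(R_{a+1}-R_a),
\label{intro}
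\end{equation}
where $U_a$ is a shift and $R_{a+1}-R_a$ is a Weinberg factor with a spin correction. The single product of \cite{RRR} is thus replaced by a sum running along the colour ordering, and the relation becomes exact in $k$. Two features distinguish $\hat S$ from the usual operators: it involves all hard legs, and it acts on $A_n$ as a function of Lorentz products in general dimension, as the operators of \cite{CSW} do.

The derivation borrows the background field description of a hard line from \cite{AHK} and the ordered operator calculus from \cite{Feynman}. A decomposition of radiation into eikonal and spin factors is known for individual Feynman graphs \cite{BKB}, and divided differences are known to arise from minimal substitution in off-shell vertices \cite{Ohta}. The new step is to carry out these operations on the on-shell amplitude alone, without access to its graphs.

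Section \ref{sec:adjacent} shows that adjacent operators stop at $S^{(1)}$. Section \ref{sec:exact} derives \eqref{intro}. Section \ref{sec:higher} gives every $S^{(r)}$, two examples and an extension to a soft graviton.

\section{LIMIT OF THE ADJACENT SOFT THEOREM}
\label{sec:adjacent}

\subsection{Helicity constraints}

In four dimensions $p_i=\lambda_i\bar\lambda_i$, and the little group requires \cite{Rasoanaivo}
\begin{equation}
H_iA_n=h_iA_n,\qquad [H_i,\hat S]=h_s\,\delta_{is}\,\hat S,\qquad
H_i=-\frac12\Big(\lambda_i\frac{\partial}{\partial\lambda_i}-\bar\lambda_i\frac{\partial}{\partial\bar\lambda_i}\Big).
\label{helicity}
\end{equation}
We call an operator \emph{adjacent} if its action has the form
\begin{equation}
\sum_{h,h'=\pm}O_{hh'}\,A_n(1^h,2,\dots,n-1,n^{h'}).
\label{adjacent}
\end{equation}
Here $O_{hh'}$ is a differential operator of any finite order in the spinors of $1$ and $n$, taken at fixed $p_1+p_n$ so that momentum stays conserved. Its coefficients may depend in any way on the spinors and helicities of $s$, $1$ and $n$, but not on the other legs. Helicity flips are allowed.

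\subsection{Obstruction at next-to-next-to-leading order}

Take $n=4$ in pure Yang--Mills theory, with helicities $s^-,1^+,4^+$. Let one leg $j\in\{2,3\}$ be negative and the other positive. Up to normalisation, the Parke--Taylor formula \cite{PT} gives
\begin{equation}
A_5=\frac{\langle sj\rangle^4}{\langle s1\rangle\langle12\rangle\langle23\rangle\langle34\rangle\langle4s\rangle}.
\label{A5}
\end{equation}
When both spinors of $s$ scale as $\sqrt\tau$, this amplitude starts at order $\tau$. The term that $S^{(2)}$ must produce is therefore \eqref{A5} evaluated on four-point kinematics, however the recoil is distributed. Only $(h,h')=(-,+)$ and $(+,-)$ contribute to \eqref{adjacent}.

At fixed generic $p_1+p_4$, the spinors $\lambda_1,\dots,\lambda_4$ are free coordinates, and \eqref{helicity} fixes the dependence on their scales. We may choose a basis with
\begin{equation}
\lambda_1=(1,u),\quad \lambda_4=(v,1),\quad \lambda_2=(x,1),\quad \lambda_3=(1,y),\quad \lambda_s=(\xi,\zeta),
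\end{equation}
where the point under study is $u=v=0$ and $\xi\zeta\neq0$. At this point $O_{-+}$ and $O_{+-}$ are finite combinations of derivatives in $u,v$ at the origin, with coefficients independent of $x$, $y$ and $j$. We cancel $1/\langle23\rangle$, absorb $\xi\zeta/\langle41\rangle$ and the normalisation into these two functionals, and call them $\varphi$ and $\tilde\varphi$. The cases $j=3$ and $j=2$ then require
\begin{align}
\varphi\Big[\frac{(y-u)^4}{(1-ux)(1-vy)}\Big]+\tilde\varphi\Big[\frac{(1-vy)^3}{1-ux}\Big]&=(\xi y-\zeta)^4,\label{j3}\\
\tilde\varphi\Big[\frac{(x-v)^4}{(1-ux)(1-vy)}\Big]+\varphi\Big[\frac{(1-ux)^3}{1-vy}\Big]&=(\zeta x-\xi)^4.\label{j2}
\end{align}
The second term of \eqref{j3} is at most cubic in $y$. The coefficient of $x^ay^{b+4}$ therefore gives
\begin{equation}
\varphi\big[u^av^b(1-uv)^4\big]=\xi^4\,\delta_{a0}\,\delta_{b0}\qquad(a,b\geq0).
\end{equation}
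Since $(1-uv)^4$ is an invertible power series, $\varphi[g]=\xi^4g(0,0)$ for every $g$. In the same way \eqref{j2} gives $\tilde\varphi[g]=\zeta^4g(0,0)$. Equation \eqref{j3} now reads $\xi^4y^4+\zeta^4=(\xi y-\zeta)^4$, which is false. We have proved:

\begin{theorem}\label{nogo}
No adjacent operator reproduces the term of order $\tau$ of four-dimensional Yang--Mills tree amplitudes. The failure occurs already for $n=4$.
\end{theorem}

\section{EXACT SOFT THEOREM}
\label{sec:exact}

\subsection{Theories and amplitudes}

We consider Yang--Mills theory in $d$ dimensions, minimally coupled to any number of adjoint scalars $\Phi_I$, possibly none. Write $\mathbb A_\alpha=(\mathbb A_\mu,\Phi_I)$, with $\partial_I=0$, $D_\alpha=\partial_\alpha+[\mathbb A_\alpha,\,\cdot\,]$ and $F_{\alpha\beta}=\partial_\alpha\mathbb A_\beta-\partial_\beta\mathbb A_\alpha+[\mathbb A_\alpha,\mathbb A_\beta]$. The field equation is
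\begin{equation}
E_\beta\equiv D^\alpha F_{\alpha\beta}-W_\beta=0,\qquad W_\mu=0,\qquad
W_I=\frac{\partial\,{\rm tr}\,W}{\partial\Phi_I}=m_I^2\Phi_I+O(\Phi^2).
\end{equation}
The polynomial $W$ is otherwise arbitrary; in particular it may cancel the quartic commutator contained in the first term. Gauge invariance gives the identity $D^\beta E_\beta=0$. We absorb the gauge coupling and factors of $i$, so that plane waves are $\exp(p\cdot x)$ with $p^2=m^2$. The matrix $\mm$ is zero on spacetime directions and equals $m_I^2$ on the flavour $I$. The polarisation $\epsilon_l$ is a transverse spacetime vector for a gluon and a flavour basis vector for a scalar.

We compute amplitudes from multiparticle solutions \cite{BG,RS,MS}. Let $T^1,\dots,T^{n-1}$ be consecutive matrix units just above the diagonal. A product $T^w$ is then nonzero only if $w=(i,i+1,\dots,j)$ is an interval. Put
\begin{equation}
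\mathbb A=\sum_wJ_w\exp(p_w\cdot x)\,T^w,\qquad J_{(l)}=\epsilon_l,\qquad p_w=\sum_{l\in w}p_l,
\end{equation}
and require the coefficient $E_w$ to vanish on all proper subintervals of $(1,\dots,n-1)$. Then
\begin{equation}
A_n(1,\dots,n)=-\epsilon_n\cdot E_{(1,\dots,n-1)}.
\label{def}
\end{equation}
The longest current drops out because leg $n$ is on shell. In Lorenz gauge, \eqref{def} is the Berends--Giele formula.

Any other gauge gives the same value. Indeed, on a shortest interval where two solutions differ, their difference solves the free equation off shell and is therefore pure gauge. By induction they are gauge equivalent on all proper subintervals. Since $E$ is covariant and vanishes there, its top coefficient is the same for both.

\subsection{Ordered variables}

Let $n\geq3$ and define
\begin{equation}
P_j=p_1+\dots+p_j,\qquad X_j=P_j^2,\qquad Y_l=\epsilon_l\cdot P_l .
\end{equation}
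Attach to the legs the sets of spacetime vectors
\begin{equation}
\mathcal V_1=\{\epsilon_1\},\qquad \mathcal V_l=\{p_l,\epsilon_l\}\quad(1<l<n),\qquad \mathcal V_n=\{\epsilon_n\}.
\end{equation}
If leg $l$ is a scalar, $\epsilon_l$ is left out of $\mathcal V_l$, and $Y_l$ is omitted everywhere. The \emph{hard variables} are
\begin{equation}
X_2,\dots,X_{n-2};\qquad Y_2,\dots,Y_{n-1};\qquad u\cdot u'\quad(u\in\mathcal V_i,\ u'\in\mathcal V_l,\ i<l).
\label{hard}
\end{equation}
For large $d$ they are free coordinates on the on-shell $n$-point invariants. To see this, eliminate $p_n$ and trade $p_1\cdot p_l$ and $p_1\cdot\epsilon_l$ for $X_l$ and $Y_l$, where $1<l<n$. The conditions on leg $n$ then fix $X_{n-1}$ and $p_1\cdot\epsilon_n$, and nothing else. Tree-level Feynman rules do not contain $d$. Hence $A_n$ is a unique rational function of \eqref{hard}, which gives the amplitude in every dimension. Our operator acts on this function.

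In the $(n+1)$-point process we define the hard variables by the same formulas. The \emph{soft variables}, namely the products of $k$ and $e$ with $p_1,\dots,p_{n-1}$ and with the hard gluon polarisations, complete them to a set of free coordinates. The scaling $k\to\tau k$ is taken at fixed hard variables. Shifts and derivatives of the hard variables are taken at fixed soft variables.

The variables that involve $p_1$ have a natural order,
\begin{equation}
(z_0,z_1,\dots,z_N,z_{N+1})=(X_1,\,Y_2,\,X_2,\,Y_3,\,\dots,\,X_{n-2},\,Y_{n-1},\,X_{n-1}).
\label{order}
\end{equation}
The two ends are not among the hard variables, and $N=2n-5$ if all legs are gluons. Let $q_a=\partial z_a/\partial p_1$, so that $q_a=2P_j$ for $z_a=X_j$ and $q_a=\epsilon_l$ for $z_a=Y_l$. We define the shifts
\begin{equation}
U_a:\quad z_b\to z_b+k\cdot q_b\quad\text{for all } a<b\leq N,
\label{shift}
\end{equation}
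so that $U_N=1$. Finally, $f_{\mu\nu}=k_\mu e_\nu-e_\mu k_\nu$ is the soft field strength. As a matrix it is zero on flavour directions, so it commutes with $\mm$.

\subsection{The radiating line}

We apply \eqref{def} to the ordering $(s,1,\dots,n)$. Let $\psi$ be the part of $\mathbb A$ that contains the letter $1$. The rest is a background, made of the soft wave and of the Lorenz gauge currents $J_w$ with $w\subset(2,\dots,n-1)$. The letter $1$ occurs at most once in a product, so the equation for $\psi$ is exactly linear:
\begin{equation}
\delta E_\beta=(\mathcal L\psi)_\beta-D_\beta\chi,\qquad
(\mathcal L\psi)_\beta=D^2\psi_\beta+2[F_{\beta\alpha},\psi^\alpha]-\delta W_\beta,\qquad \chi=D^\alpha\psi_\alpha .
\end{equation}
We solve $\mathcal L\psi=0$ on the proper subintervals of $(s,1,\dots,n-1)$. Linearising $D^\beta E_\beta=0$ gives $D^2\chi=D\cdot\mathcal L\psi$, which vanishes there. We have $\chi_{(1)}=p_1\cdot\epsilon_1=0$, and $p_w^2\neq0$ on longer proper intervals, so $\chi$ vanishes on all of them by induction. Thus $\psi$ solves the field equation there. The top coefficient of $\chi$ drops out of \eqref{def} because $\epsilon_n\cdot p_n=0$, and we obtain
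\begin{equation}
A_{n+1}=-\epsilon_n\cdot(\mathcal L\psi)_{(s,1,\dots,n-1)}.
\label{top}
\end{equation}

Let $\psi_j$ and $\psi'_j$ be the coefficients of $\psi$ on $(1,\dots,j)$ and $(s,1,\dots,j)$. The soft wave multiplies $\psi$ only from the left, and the hard background only from the right. With $w=(i+1,\dots,j)$ this gives
\begin{align}
(\mathcal L\psi)_{(1,\dots,j)}&=(X_j-\mm)\psi_j-\sum_{i<j}V_{ji}\psi_i,\label{row1}\\
(\mathcal L\psi)_{(s,1,\dots,j)}&=(X_j+2k\cdot P_j-\mm)\psi'_j+2(e\cdot P_j+f)\psi_j
-\sum_{i<j}\Big[(V_{ji}+2k\cdot J_w)\psi'_i+2(e\cdot J_w)\psi_i\Big],\label{row2}
\end{align}
where
\begin{equation}
V_{ji}=(P_i+P_j)\cdot J_w-\sum_{w=w'w''}J_{w'}\cdot J_{w''}+B_w,\qquad B_w=2F_w+W''_w .
\end{equation}
Here $F_w$ is the coefficient of the background field strength, viewed as a matrix. The flavour matrix $W''_w$ collects the terms of $\delta W$ in which $\psi$ stands on the far left. The potential contributes nothing else, because $s$ is a gluon.

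Call a function \emph{internal} to $w$ if it depends only on products $u\cdot u'$ among the legs of $w$. The spacetime part of $J_w$ is $\sum_{l\in w}(c_lp_l+d_l\epsilon_l)$ with internal coefficients, where $d_l=0$ for a scalar. Its flavour components are also internal. For $l\in w$, the difference $(P_i+P_j)-(P_{l-1}+P_l)$ contains only momenta of $w$. Therefore
\begin{equation}
V_{ji}=\sum_{l\in w}\Big[c_l\,(X_l-X_{l-1})+2d_lY_l\Big]+v_w+B_w,
\label{vertex}
\end{equation}
with $v_w$ internal. The matrix $B_w$ is a sum of dyads with internal coefficients. Each vector in these dyads is a flavour basis vector or belongs to some $\mathcal V_l$ with $l\in w$.

\subsection{Momentum shifts}

Set $f_a=2f$ if $z_a$ is an $X$, and $f_a=0$ if it is a $Y$. On the doublets $\hat\psi_j=(\psi_j,\psi'_j)^T$ we introduce the matrices
\begin{equation}
\hat z_a=\begin{pmatrix}z_a&0\\ e\cdot q_a+f_a&\ z_a+k\cdot q_a\end{pmatrix}.
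\end{equation}
Let $\hat V_{ji}$ be \eqref{vertex} with each $z_a$ replaced by $\hat z_a$. The matrix $f$ cancels in $\hat X_l-\hat X_{l-1}$, so
\begin{equation}
\hat V_{ji}=\begin{pmatrix}V_{ji}&0\\ 2e\cdot J_w&\ V_{ji}+2k\cdot J_w\end{pmatrix}.
\end{equation}
Thus \eqref{row1} and \eqref{row2} are the two rows of $(\hat X_j-\mm)\hat\psi_j-\sum_{i<j}\hat V_{ji}\hat\psi_i$. Both rows vanish for $j\leq n-2$, and the first also vanishes for $j=n-1$. We solve them in turn, using $X_1=m_1^2$ and $X_{n-1}+2k\cdot P_{n-1}=m_n^2$. Equation \eqref{top} becomes
\begin{equation}
A_{n+1}=\sum_{1<j_1<\dots<j_r<n-1}\hat\eta\;\hat V_{n-1,j_r}\frac{1}{\hat X_{j_r}-\mm}\cdots\frac{1}{\hat X_{j_1}-\mm}\hat V_{j_1,1}\;\hat\psi_1,
\label{chain}
\end{equation}
where $r\geq0$ and
\begin{equation}
\hat\psi_1=\Big(\epsilon_1,\ -\frac{e\cdot P_1+f}{k\cdot P_1}\,\epsilon_1\Big)^T,\qquad
\hat\eta=\Big(\epsilon_n^T\,\frac{e\cdot P_{n-1}+f}{k\cdot P_{n-1}},\ \epsilon_n^T\Big).
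\label{ends}
\end{equation}
Direct multiplication shows that
\begin{equation}
\hat X_1\hat\psi_1=m_1^2\,\hat\psi_1,\qquad \hat\eta\,\hat X_{n-1}=m_n^2\,\hat\eta .
\label{eigen}
\end{equation}
Without $s$, the same calculation gives $A_n$ as the sum \eqref{chain} with no hats, taken between $\epsilon_n$ and $\epsilon_1$, with $X_1=m_1^2$ and $X_{n-1}=m_n^2$.

We now expand every vertex into its summands. A summand is either a \emph{scalar vertex}, which is an internal function times $1$, $X_l$ or $Y_l$, or a \emph{spin vertex}, which is an internal function times a dyad. The variables in $V_{ji}$ lie between $X_i$ and $X_j$, inclusive, in the list \eqref{order}. Hence in each resulting term, read from right to left, the $\hat z_a$ appear in the order \eqref{order}, and all factors containing the same $\hat z_a$ are consecutive.

In particular $\hat X_1$ occurs only next to $\hat\psi_1$, and $\hat X_{n-1}$ only next to $\hat\eta$. By \eqref{eigen} they can be replaced by their on-shell values. This is why no off-shell information is needed. We conclude that $A_n=\sum t$ and $A_{n+1}=\sum\hat t$ are sums over the same set of terms.

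Let $g$ be the product of the factors of $t$ that contain $z_a$. It is a rational function whose coefficients commute with $f$, so
\begin{equation}
g(\hat z_a)=\begin{pmatrix}g(z_a)&0\\[1mm] \dfrac{e\cdot q_a+f_a}{k\cdot q_a}\big[g(z_a+k\cdot q_a)-g(z_a)\big]&\ g(z_a+k\cdot q_a)\end{pmatrix}.
\end{equation}
This formula is clear for linear $g$ and is preserved by products and inverses. In $\hat t$ one passes from the upper to the lower component exactly once: in $\hat\psi_1$, in one of these matrices, or in $\hat\eta$. Earlier variables are unshifted and later ones are shifted. Let $t^{(a)}$ denote $t$ with $f_a$ inserted at the position of $z_a$, which for $a=0$ and $a=N+1$ means next to $\epsilon_1$ and $\epsilon_n$. Then
\begin{equation}
\hat t=-U_0\,\frac{e\cdot q_0\,t+t^{(0)}}{k\cdot q_0}
+\sum_{a=1}^N(U_{a-1}-U_a)\,\frac{e\cdot q_a\,t+t^{(a)}}{k\cdot q_a}
+\frac{e\cdot q_{N+1}\,t+t^{(N+1)}}{k\cdot q_{N+1}}.
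\label{term}
\end{equation}
The $a$-th summand is understood to be zero if $z_a$ does not occur in $t$.

\subsection{Spin operator}

The insertion $t\to t^{(a)}$ still refers to the way $t$ is built. We must obtain it from one operator that is the same for all terms. For $1\leq j\leq n-1$ define
\begin{equation}
\Sigma_j=\sum_{i\leq j<l}\ \sum_{u\in\mathcal V_i,\ u'\in\mathcal V_l}(u'\cdot f\cdot u)\;\Pi_{il}\,\frac{\partial}{\partial(u\cdot u')},
\label{spin}
\end{equation}
where $\Pi_{il}=1$ if $i=1$ or $l=n$, and otherwise
\begin{equation}
\Pi_{il}=1-\prod_{m=i}^{l-1}\Big(1-\frac12X_m^2\frac{\partial^2}{\partial X_m^2}\Big).
\label{projector}
\end{equation}
The operator $\frac12X^2\partial_X^2$ fixes $1/X$ and annihilates $1$ and $X$. On a monomial in $X_i,\dots,X_{l-1}$ with exponents in $\{-1,0,1\}$, $\Pi_{il}$ therefore acts as the identity if some exponent is negative, and as zero otherwise.

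Count $\epsilon_1$ and $\epsilon_n$ as spin vertices on the intervals $(1)$ and $(n)$. Between two consecutive spin vertices of $t$ there are only scalar vertices and propagators. A vector $u$ of the earlier one is thus contracted with a vector $u'$ of the later one. If both are spacetime vectors, the propagators between them are massless, and we call the factor $u\cdot u'$ a \emph{link}. Inserting $f$ anywhere on this stretch replaces the link by $u'\cdot f\cdot u$. If $u$ or $u'$ is a flavour vector, the insertion gives zero.

We claim that $\Pi_{il}\,\partial/\partial(u\cdot u')$ differentiates the links of $t$ and nothing else. There are three cases.
\begin{itemize}
\item Case 1: $i=1$ or $l=n$. The vectors $\epsilon_1$ and $\epsilon_n$ occur only in links, and $\Pi_{il}=1$.
\item Case 2: $i$ and $l$ belong to the interval of one vertex. Then $u\cdot u'$ is not a link. None of $X_i,\dots,X_{l-1}$ occurs in a propagator, so $t$ is at most linear in them, and $\Pi_{il}$ gives zero.
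\item Case 3: $1<i<l<n$, and $i,l$ belong to different vertices. No internal function contains $u\cdot u'$, so it can occur only as a link. If it does, $X_i,\dots,X_{l-1}$ occur only on the stretch of this link. The stretch has $\nu\geq0$ scalar vertices and $\nu+1$ massless propagators $1/X_m$, all with $i\leq m<l$. So $t$ is a monomial in these variables of total degree at most $-1$. Its exponents lie in $\{-1,0,1\}$, since a variable shared by two vertices also occurs in the propagator between them. Hence $\Pi_{il}$ acts as the identity.
\end{itemize}
It follows that $\Sigma_jt$ is the sum, over the links with $i\leq j<l$, of $t$ with $f$ inserted in that link.

Suppose that $j=1$, or $j=n-1$, or $X_j$ occurs in $t$. Then no spin vertex contains both $j$ and $j+1$. The only link that can satisfy $i\leq j<l$ is the one on the stretch where $X_j$ stands. Therefore $2\Sigma_jt=t^{(a)}$ for $z_a=X_j$. In the remaining case $t$ and $\Sigma_jt$ are both independent of $X_j$, so $U_{a-1}-U_a$ annihilates them, as \eqref{term} requires.

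\subsection{Soft operator}

Put $\sigma_a=2\Sigma_j$ for $z_a=X_j$ and $\sigma_a=0$ for $z_a=Y_l$. We have shown that $t^{(a)}$ can be replaced by $\sigma_at$ throughout \eqref{term}. The resulting operator is linear and does not depend on $t$. Summing over the terms and collecting the coefficient of each $U_a$ proves our main result.

\begin{theorem}\label{main}
Consider Yang--Mills theory, alone or minimally coupled to adjoint scalars with arbitrary masses and single-trace polynomial potential. For every $n\geq3$, every choice of hard particles and polarisations, and a gluon $s$ of any energy, the colour-ordered tree amplitudes satisfy
\begin{equation}
A_{n+1}(s,1,\dots,n)=\hat S\,A_n(1,\dots,n),\qquad
\hat S=\sum_{a=0}^NU_a\,(R_{a+1}-R_a),\qquad
R_a=\frac{e\cdot q_a+\sigma_a}{k\cdot q_a}.
\label{exact}
\end{equation}
Here $A_n$ is written in the variables \eqref{hard}, and the operators are defined by \eqref{shift} and \eqref{spin}.
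\end{theorem}

This is an identity between rational functions, so it can be evaluated in any dimension once the operator has acted. For $1\leq a\leq N$ the pole in $k\cdot q_a$ is only apparent, since it multiplies $U_{a-1}-U_a$. No mass and no coefficient of the potential appears in $\hat S$.

In four dimensions the little group rescales the polarisations and fixes the momenta. Since $\hat S$ is linear in $e$ and preserves the degree in each $\epsilon_i$, it solves the helicity constraints \eqref{helicity} for both $h_s=\pm1$. It is also gauge invariant by itself: for $e=k$ we have $f=0$ and $R_a=1$ for all $a$.

\section{HIGHER ORDER TERMS}
\label{sec:higher}

\subsection{Soft expansion}

In this section $a$ and $b$ run from $1$ to $N$, and $\partial_a=\partial/\partial z_a$. Define
\begin{equation}
K=\sum_a(k\cdot q_a)\partial_a,\qquad
K_a(\theta)=\theta\,(k\cdot q_a)\partial_a+\sum_{b>a}(k\cdot q_b)\partial_b,\qquad
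L=\sum_a(q_a\cdot f\cdot p_1)\,\partial_a .
\end{equation}
Taylor's formula and the definition of $f$ give
\begin{equation}
U_0=\exp K,\qquad
\frac{U_{a-1}-U_a}{k\cdot q_a}=\int_0^1d\theta\,\exp\!\big(K_a(\theta)\big)\,\partial_a,\qquad
(e\cdot p_1)K=L+(k\cdot p_1)\sum_a(e\cdot q_a)\partial_a .
\end{equation}
We insert these in \eqref{exact} and use $P_{n-1}=-p_n-k$. The operators $K$, $K_a$, $L$ and $\sigma_a$ are all of order $\tau$. The first two terms of \eqref{expansion} are
\begin{equation}
S^{(0)}=\frac{e\cdot p_n}{k\cdot p_n}-\frac{e\cdot p_1}{k\cdot p_1},\qquad
S^{(1)}=-\frac{\Sigma_{n-1}}{k\cdot p_n}-\frac{L+\Sigma_1}{k\cdot p_1}.
\end{equation}
Here $L$, $\Sigma_1$ and $-\Sigma_{n-1}$ generate the Lorentz transformation $f$ on $p_1$, $\epsilon_1$ and $\epsilon_n$ respectively. These are the known operators, acting on a form of $A_n$ from which $p_n$ has been eliminated. For every $r\geq2$ we find
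\begin{equation}
\begin{aligned}
S^{(r)}={}&-\frac{K^{r-1}}{k\cdot p_1}\Big(\frac{L}{r!}+\frac{\Sigma_1}{(r-1)!}\Big)\\
&+\sum_a\int_0^1d\theta\,\Big[(e\cdot q_a)\,\frac{K_a(\theta)^{r-1}-(\theta K)^{r-1}}{(r-1)!}\,\partial_a
+\frac{K_a(\theta)^{r-2}}{(r-2)!}\,\partial_a\,\sigma_a\Big].
\end{aligned}
\label{allorders}
\end{equation}
The first line has the form of the partial soft theorems of \cite{HS,LLZ,CHH,BSS}. The second line is polynomial in $k$ and gauge invariant. It is the kind of remainder that those theorems leave open, and here it is expressed through $A_n$. The first new term is
\begin{equation}
S^{(2)}=-\frac{K\,(L+2\Sigma_1)}{2\,k\cdot p_1}
+\frac12\sum_{a<b}(q_b\cdot f\cdot q_a)\,\partial_a\partial_b
+2\sum_{j=2}^{n-2}\frac{\partial}{\partial X_j}\,\Sigma_j .
\label{S2}
\end{equation}
It involves the non-adjacent legs, in agreement with Theorem \ref{nogo}.

Every $S^{(r)}$ is a differential operator whose coefficients are polynomials in the invariants, apart from simple poles in $k\cdot p_1$ and $k\cdot p_n$. In particular, these coefficients contain no hard propagator, unlike the ratio $A_{n+1}/A_n$.

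\subsection{Examples}

For three gluons, $A_3=2\,\epsilon_3\cdot(Y_2+F_2)\cdot\epsilon_1$, with $F_2^{\mu\nu}=p_2^\mu\epsilon_2^\nu-\epsilon_2^\mu p_2^\nu$. Here $N=1$ and $z_1=Y_2$, and \eqref{exact} gives the full four-gluon amplitude
\begin{equation}
\begin{aligned}
\frac12A_4(s,1,2,3)={}&\frac{\epsilon_3\cdot(e\cdot p_3-f)(\epsilon_2\cdot p_1+F_2)\cdot\epsilon_1}{k\cdot p_3}
-\frac{\epsilon_3\cdot\big(\epsilon_2\cdot(p_1+k)+F_2\big)(e\cdot p_1+f)\cdot\epsilon_1}{k\cdot p_1}\\
&+(e\cdot\epsilon_2)(\epsilon_1\cdot\epsilon_3).
\end{aligned}
\end{equation}
As a check, set $\epsilon_2=p_2$ and use $p_1\cdot p_2=k\cdot p_3$ and $p_2\cdot(p_1+k)=-k\cdot p_1$. The right side becomes $e\cdot(p_1+p_2+p_3)\,\epsilon_1\cdot\epsilon_3=0$. Repeated use of \eqref{exact} generates all gluon tree amplitudes linearly from $A_3$.

The second example tests the spin operator on non-adjacent legs. Take $W=0$ and four scalars with flavours $I,I,J,J$, where $I\neq J$. Then $A_4(X_2)=-2-4\,p_2\cdot p_3/X_2$ and $\Sigma_2A_4=-4\,p_3\cdot f\cdot p_2/X_2$. With $s_{ij}=2p_i\cdot p_j$, the shift takes $X_2=s_{12}$ to $s_{34}$, so
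\begin{equation}
A_5=\frac{e\cdot p_4}{k\cdot p_4}A_4(s_{12})-\frac{e\cdot p_1}{k\cdot p_1}A_4(s_{34})
+8\,\frac{(p_2\cdot p_3)(e\cdot P_2)+p_3\cdot f\cdot p_2}{s_{12}\,s_{34}}.
\label{scalars}
\end{equation}
In four dimensions write $s_{ij}=\langle ij\rangle[ij]$, and choose the positive helicity polarisation with $2e\cdot p_i=\langle1i\rangle[si]/\langle1s\rangle$. Then $4\,p_3\cdot f\cdot p_2=\langle23\rangle[s2][s3]$. Momentum conservation gives
\begin{equation}
\langle12\rangle[23]+\langle1s\rangle[s3]=\langle14\rangle[34],\qquad
\langle34\rangle[32]+\langle s4\rangle[s2]=-\langle14\rangle[12].
\end{equation}
By the first relation, the last term of \eqref{scalars} equals $2\langle14\rangle\langle23\rangle[s2]/(\langle1s\rangle\langle34\rangle s_{12})$. The second relation and the Schouten identity then give
\begin{equation}
A_5=-2\,\frac{\langle14\rangle}{\langle1s\rangle\langle s4\rangle}\,\frac{\langle13\rangle\langle24\rangle}{\langle12\rangle\langle34\rangle},
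\end{equation}
which is the known MHV amplitude.

\subsection{Soft graviton}

Consider the single-trace Einstein--Yang--Mills tree amplitude of $n$ gluons and one graviton with momentum $k$ and polarisation $e_\mu e_\nu$, at first order in the gravitational coupling. Up to a constant it equals $\sum_{l=1}^{n-1}(e\cdot P_l)\,A_{n+1}(1,\dots,l,s,l+1,\dots,n)$. This relation was found in \cite{ST} and proved in any dimension in \cite{NPSW}. Let $\hat S_l$ be the operator \eqref{exact} for the ordering $(l+1,\dots,n,1,\dots,l)$, acting in the hard variables of that ordering. By cyclic symmetry and Theorem \ref{main},
\begin{equation}
A_{\rm EYM}(1,\dots,n;s)\ \propto\ \sum_{l=1}^{n-1}(e\cdot P_l)\,\hat S_l\,A_n(1,\dots,n).
\end{equation}
The emission of helicity $\pm2$ from a gluon amplitude is therefore also fixed to all orders by $A_n$.

\section{Conclusion}

If the soft operator may involve only the soft gluon and its two neighbours, universality ends at next-to-leading order. If it may run along the whole colour ordering, and act on the amplitude in general dimension, it exists at every order and sums to the exact formula \eqref{exact}. This formula does not depend on the helicities, the masses or the scalar potential.

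The result is at tree level, and its input is the function $A_n$ of all the invariants rather than one four-dimensional helicity component. The order of the differential operator \eqref{projector} grows with the number of legs it spans. Some restriction on the interactions is unavoidable, since a term ${\rm tr}\,F^4$ changes $A_4$ without changing $A_3$. For this reason there is no conflict with the independent matching coefficients of \cite{CHH,BSS}, which refer to an arbitrary hard process. We have not treated fermions, loops or hard gravitons.

\begin{thebibliography}{99}
\section*{REFERENCES}
\bibitem{Low} F.~E.~Low, Phys. Rev. \textbf{110}, 974 (1958).
\bibitem{Weinberg} S.~Weinberg, Phys. Rev. \textbf{140}, B516 (1965).
\bibitem{BK} T.~H.~Burnett and N.~M.~Kroll, Phys. Rev. Lett. \textbf{20}, 86 (1968).
\bibitem{Casali} E.~Casali, arXiv:1404.5551.
\bibitem{RRR} V.~F.~Rabearinoro, A.~N.~Rasoanaivo and R.~Raboanary, arXiv:2212.00722.
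\bibitem{Rasoanaivo} A.~N.~Rasoanaivo, arXiv:2002.02120.
\bibitem{Larkoski} A.~J.~Larkoski, arXiv:1405.2346.
\bibitem{Broedel} J.~Broedel, M.~de Leeuw, J.~Plefka and M.~Rosso, arXiv:1406.6574.
\bibitem{Bern} Z.~Bern, S.~Davies, P.~Di Vecchia and J.~Nohle, arXiv:1406.6987.
\bibitem{HHW} S.~He, Y.-t.~Huang and C.~Wen, arXiv:1405.1410.
\bibitem{HS} Y.~Hamada and G.~Shiu, arXiv:1801.05528.
\bibitem{LLZ} Z.-Z.~Li, H.-H.~Lin and S.-Q.~Zhang, arXiv:1802.03148.
\bibitem{CHH} T.~Cohen, P.~Hager and A.~Helset, arXiv:2607.27322.
\bibitem{BSS} M.~Beneke, M.~Santana and M.~Stillger, arXiv:2609.10069.
\bibitem{WZ} F.-S.~Wei and K.~Zhou, arXiv:2406.04622.
\bibitem{BF} J.~V.~Backus and C.~Figueiredo, arXiv:2505.17179.
\bibitem{BL} C.~Boucher-Veronneau and A.~J.~Larkoski, arXiv:1108.5385.
\bibitem{NW} D.~Nandan and C.~Wen, arXiv:1204.4841.
\bibitem{CSW} C.~Cheung, C.-H.~Shen and C.~Wen, arXiv:1705.03025.
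\bibitem{AHK} N.~Arkani-Hamed and J.~Kaplan, arXiv:0801.2385.
\bibitem{Feynman} R.~P.~Feynman, Phys. Rev. \textbf{84}, 108 (1951).
\bibitem{BKB} R.~W.~Brown, K.~L.~Kowalski and S.~J.~Brodsky, Phys. Rev. D \textbf{28}, 624 (1983).
\bibitem{Ohta} K.~Ohta, Phys. Rev. C \textbf{40}, 1335 (1989).
\bibitem{PT} S.~J.~Parke and T.~R.~Taylor, Phys. Rev. Lett. \textbf{56}, 2459 (1986).
\bibitem{BG} F.~A.~Berends and W.~T.~Giele, Nucl. Phys. B \textbf{306}, 759 (1988).
\bibitem{RS} A.~A.~Rosly and K.~G.~Selivanov, Phys. Lett. B \textbf{399}, 135 (1997).
\bibitem{MS} S.~Mizera and B.~Skrzypek, arXiv:1809.02096.
\bibitem{ST} S.~Stieberger and T.~R.~Taylor, arXiv:1606.09616.
\bibitem{NPSW} D.~Nandan, J.~Plefka, O.~Schlotterer and C.~Wen, arXiv:1607.05701.
\end{thebibliography}

\end{document}
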